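\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathcal{P}_b(\Omega_T)}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Subsolutions to complex Monge-Amp\`ere flows]{A direct comparison of pluripotential and viscosity subsolutions to complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guedj, Lu and Zeriahi identifying viscosity and pluripotential subsolutions to degenerate complex Monge-Amp\`ere flows. It uses only classical Bedford-Taylor theory and Alexandrov's theorem. For potentials that are discontinuous in time, the original statement needs a normalization on a null set of times, which we determine exactly.
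\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Degenerate complex Monge-Amp\`ere flows have two theories of weak solutions, one based on viscosity methods \cite{EGZ15,EGZ16,DLT20} and one on pluripotential theory \cite{GLZ1,GLZ2}. Guedj, Lu and Zeriahi \cite{GLZ3} compared them, following the elliptic model of \cite{EGZ11,HL13}. The purpose of this note is to prove their main theorem without appealing to either parabolic theory.

Let $\Omega$ be a domain in $\C^n$. The equation under study is
\begin{equation}\label{eq:flow}
(dd^c u_t)^n=e^{\partial_t u+F(t,z,u)}\,g(z)\,dV,
\end{equation}
where
\begin{itemize}
\item the unknown $u$ is defined on $\Omega_T=\,]0,T[\,\times\Omega$, and $u_t=u(t,\cdot)$;
\item $F$ is continuous on $\Omega_T\times\R$, with no monotonicity assumed;
\item $g\geq0$ is continuous on $\Omega$, and $dV$ is the Lebesgue measure.
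\end{itemize}
We write $\Pb$ for the set of locally bounded parabolic potentials, that is, locally bounded upper semicontinuous functions $u$ on $\Omega_T$ such that every slice $u_t$ is plurisubharmonic (psh). For such $u$ we set
$$
u^\sharp(\zeta)=\lim_{r\to0}\ \esssup_{|\zeta'-\zeta|<r}u(\zeta'),\qquad \zeta=(t,z)\in\Omega_T.
$$
Then $u^\sharp_t=u_t$ for almost every $t$, and $u^\sharp=u$ if $u$ is continuous in $t$ (Lemma \ref{lem:sharp}).

\begin{thmA}
For $u\in\Pb$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $u$ is a viscosity subsolution to \eqref{eq:flow};
\item[(ii)] $u$ is a pluripotential subsolution to \eqref{eq:flow}, and $u=u^\sharp$ at every point where $g>0$.
\end{itemize}
In particular, $u$ is a pluripotential subsolution if and only if $u^\sharp$ is a viscosity subsolution.
\end{thmA}

This is \cite[Theorem A and Theorem 3.6]{GLZ3}, with one necessary correction. The condition $u=u^\sharp$ does not appear there, and without it $(ii)\Rightarrow(i)$ is false: a pluripotential subsolution can be raised on a single time slice (Example \ref{ex:spike}). Since (i) implies the condition, Theorem A covers every case in which the original statement holds. These include all potentials that are continuous in $t$, hence all those of \cite{GLZ1}.

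Theorem A identifies the viscosity solution with a pluripotential envelope. This is \cite[Theorem B]{GLZ3}, with the same normalization.

\begin{thmB}
Let $g>0$ almost everywhere, and let the domain, the data and the boundary values $h$ be as in Section \ref{sec:sol}. The viscosity solution with boundary values $h$ is the upper envelope of the bounded pluripotential subsolutions $u=u^\sharp$ whose boundary values are at most $h$.
\end{thmB}

For Theorem B we quote the existence and uniqueness of the viscosity solution from \cite{DLT20}; we claim no simplification of that result.

\medskip

In \cite{GLZ3}, the implication $(i)\Rightarrow(ii)$ is obtained by restricting the viscosity inequality to time slices, applying the elliptic equivalence of \cite{EGZ11}, and reassembling the slices. The converse rests on the parabolic comparison principle \cite[Theorem 6.5]{GLZ1}, which in turn depends on the regularity theory of Perron envelopes. It also requires showing that time averages of subsolutions are almost subsolutions, and a stability theorem. The later comparison principles of Kang \cite{Ka25} and Sun \cite{Su26} assume semi-concavity in time and use inequalities for mixed Monge-Amp\`ere or Hessian measures.

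None of these results is used in our proof of Theorem A. The main point is the following. If a test function $q$ violates the viscosity inequality, we integrate the equation over the small compact set $K=\{u\geq q-\delta\}$ of space-time. On $K$, the Monge-Amp\`ere mass of $u$ is at most that of $q$, by the elliptic comparison principle on each slice. The time derivative of $u-q$ contributes nothing, because $(u-q+\delta)_+$ has compact support. These two facts already give a contradiction. For $(i)\Rightarrow(ii)$ we take a sup-convolution in all the variables at once, so that the viscosity inequality never has to be restricted to a slice.

The individual ingredients have precedents. Lowering a test function to contradict a comparison principle is the method of \cite{EGZ11,GLZ3}. The Bedford-Taylor inequality is integrated in time in \cite[Section 2]{Ka25}, and our Lemma \ref{lem:kato} is a first order inequality of the type introduced by Kato \cite{Kat72}. Combining sup-convolution with Alexandrov's theorem is classical; see \cite{CIL92,EGZ11}, and \cite{JJ12} for a similar shortcut for the $p$-Laplacian. Harvey and Lawson \cite{HL13} use the representative $u^\sharp$ for convex elliptic equations.

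Section \ref{sec:compact} explains how Theorem A carries over to compact K\"ahler manifolds.

\section{Pluripotential subsolutions}

We write $\lambda=dt\wedge dV$ and $Hv=(\partial^2v/\partial z_j\partial\bar z_k)$, and normalize $d^c$ so that $(dd^cv)^n=\det(Hv)\,dV$ for $v$ psh of class $C^2$. We denote by $\rho_\e$ a standard mollifier on $\R\times\C^n$, supported in the ball of radius $\e$.

The proof of Theorem A uses four classical results. The first three concern bounded psh functions on a bounded open set $D\subset\C^n$; see \cite{BT76,BT82} or \cite[Chapter 3]{GZ17}.
\begin{itemize}
\item \emph{Chern-Levine-Nirenberg inequality.} If $K\subset D$ is compact, then $\int_K(dd^cv)^n\leq C_{K,D}\sup_D|v|^n$.
\item \emph{Continuity.} If $v_j$ decreases to $v$, or converges to $v$ locally uniformly, then $(dd^cv_j)^n\to(dd^cv)^n$ weakly.
\item \emph{Comparison principle.} If $\liminf_{z\to\partial D}(v'-v)\geq0$, then
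$$
\int_{\{v>v'\}}(dd^cv)^n\leq\int_{\{v>v'\}}(dd^cv')^n .
$$
\item \emph{Alexandrov's theorem} \cite[Theorem A.2]{CIL92}. A convex function on $\R^N$ has a second order Taylor expansion at almost every point.
\end{itemize}

\subsection{The left-hand side}\label{sec:lhs}

Fix $u\in\Pb$, an open cylinder $Q=J\times D\Subset\Omega_T$, and a compact neighborhood $L\subset\Omega_T$ of $\overline Q$. The sup-convolution of $u$ is
$$
u^\e(\zeta)=\max_{\xi\in L}\Big\{u(\xi)-\frac{|\xi-\zeta|^2}{2\e}\Big\}.
$$
The function $u^\e+|\zeta|^2/(2\e)$ is convex, so $u^\e$ is locally Lipschitz. If $\zeta\in Q$ and $\hat\zeta$ is a maximizer, comparison with $\xi=\zeta$ gives
$$
|\hat\zeta-\zeta|\leq r_\e:=2\big(\e\sup\nolimits_L|u|\big)^{1/2},\qquad u(\zeta)\leq u^\e(\zeta)\leq u(\hat\zeta).
$$
By upper semicontinuity, as $\e\downarrow0$,
\begin{equation}\label{eq:supconv}
u^\e(\zeta)\downarrow u(\zeta)\qquad\text{and}\qquad(\hat\zeta,u(\hat\zeta))\to(\zeta,u(\zeta)).
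\end{equation}
We always take $\e$ so small that $r_\e<\operatorname{dist}(Q,\partial L)$. On $Q$, the function $u^\e$ is then the supremum of the translates $u(\cdot+\xi)-|\xi|^2/(2\e)$ with $|\xi|\leq r_\e$. Being continuous, it has psh slices.

Let $\chi\in C_c(Q)$. The function $t\mapsto\int\chi_t\,(dd^cu_t)^n$ is bounded by the Chern-Levine-Nirenberg inequality. It is Borel, as the pointwise limit of the continuous functions $t\mapsto\int\chi_t\,(dd^cu^\e_t)^n$. By a monotone class argument, the formula
$$
\mu_u(E)=\int_0^T\Big(\int_{E_t}(dd^cu_t)^n\Big)dt,\qquad E_t=\{z\;;\;(t,z)\in E\},
$$
therefore defines a positive Radon measure $\mu_u=dt\wedge(dd^cu_t)^n$ on $\Omega_T$. By dominated convergence in $t$, the map $u\mapsto\mu_u$ is weakly continuous along decreasing or locally uniformly convergent sequences of locally bounded parabolic potentials.

\subsection{The right-hand side}

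Following \cite{GLZ3}, we replace the exponential by its tangent lines
$$
\ell_a(x)=ax+a-a\log a,\qquad a>0 .
$$
They satisfy $\ell_a(x)\leq e^x$, $\ell_a(\log a)=a$ and $\ell_a(p+x)=ap+\ell_a(x)$.

\begin{definition}[{\cite[Definition 2.4]{GLZ3}}]
A function $u\in\Pb$ is a \emph{pluripotential subsolution} to \eqref{eq:flow} if, for every $a>0$,
\begin{equation}\label{eq:pp}
\mu_u\geq a\,\partial_t(gu)+g\,\ell_a\big(F(\zeta,u)\big)
\end{equation}
as distributions on $\Omega_T$.
\end{definition}

\subsection{The choice of a representative}

Condition \eqref{eq:pp} is unaffected if $u$ is changed on a null set of times. The next lemma selects one representative.

\begin{lemma}\label{lem:sharp}
Let $u\in\Pb$. Then $u^\sharp\in\Pb$, and there is a null set $N\subset\,]0,T[$ such that $u^\sharp_t=u_t$ on $\Omega$ for all $t\notin N$. Moreover $u^\sharp(t,z)=u(t,z)$ whenever $u(\cdot,z)$ is continuous at $t$.
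\end{lemma}

\begin{proof}
The function $u^\sharp$ is locally bounded and upper semicontinuous. We have $u^\sharp\leq u$ by the upper semicontinuity of $u$, with equality at the Lebesgue points of $u$. By Fubini's theorem, $u^\sharp_t=u_t$ almost everywhere for $t$ outside a null set $N$. For such $t$, the value $u_t(z)$ is at most the mean of $u_t^\sharp$ on any small ball centered at $z$. Shrinking the ball gives $u_t(z)\leq u^\sharp_t(z)$, so $u_t=u_t^\sharp$ everywhere.

Given $(t,z)$, choose $(t_j,z_j)\to(t,z)$ with $t_j\notin N$ and $u(t_j,z_j)\to u^\sharp(t,z)$. For small $\nu\in\C^n$, the sub-mean inequality for $u_{t_j}=u^\sharp_{t_j}$ and Fatou's lemma give
$$
u^\sharp(t,z)\leq\limsup_j\int_0^{2\pi}u^\sharp(t_j,z_j+e^{i\theta}\nu)\frac{d\theta}{2\pi}\leq\int_0^{2\pi}u^\sharp(t,z+e^{i\theta}\nu)\frac{d\theta}{2\pi}.
$$
Hence $u_t^\sharp$ is psh. The last assertion follows from the inequality $u^\sharp(t,z)\geq\limsup_{s\to t,\,s\notin N}u(s,z)$.
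\end{proof}

\section{Viscosity vs pluripotential subsolutions}

\subsection{Viscosity subsolutions}

An \emph{upper test function} for $u$ at $\zeta_0=(t_0,z_0)$ is a function $q$ of class $C^{1,2}$ near $\zeta_0$ such that $u\leq q$ near $\zeta_0$ and $u(\zeta_0)=q(\zeta_0)$.

\begin{definition}[\cite{EGZ15}]
A locally bounded upper semicontinuous function $u$ is a \emph{viscosity subsolution} to \eqref{eq:flow} if
\begin{equation}\label{eq:visc}
\det Hq(\zeta_0)\geq g(z_0)\,e^{\partial_tq(\zeta_0)+F(\zeta_0,u(\zeta_0))}
\end{equation}
for every $\zeta_0\in\Omega_T$ and every upper test function $q$ for $u$ at $\zeta_0$.
\end{definition}

If $u\in\Pb$, every upper test function satisfies $Hq(\zeta_0)\geq0$. Indeed, $q_{t_0}$ inherits from $u_{t_0}$ the sub-mean inequality on small circles centered at $z_0$ in complex lines, and Taylor's formula gives the claim.

\begin{example}\label{ex:spike}
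Let $\Omega$ be the unit ball, $F=0$ and $g=1$, so that $|z|^2$ solves \eqref{eq:flow}. Fix $t_0\in\,]0,T[$ and set
$$
u(t,z)=|z|^2\quad\text{for }t\neq t_0,\qquad u(t_0,z)=1.
$$
Then $u\in\Pb$. It is a pluripotential subsolution, since $\mu_u=\lambda$ and $\partial_tu=0$. It is not a viscosity subsolution: $q=1$ is an upper test function at $(t_0,0)$, and \eqref{eq:visc} would read $0\geq1$.

The proof in \cite{GLZ3} fails for this $u$ at its last step, because the time averages used there converge to $|z|^2$ and not to $u$. The normalization is needed in Theorem B as well. These functions have the boundary values of $|z|^2$, but their supremum over $t_0$ is the constant $1$.
\end{example}

\subsection{Cancelling the time derivative}

The following elementary lemma takes the place of the parabolic comparison principle.

\begin{lemma}\label{lem:kato}
Let $w,f$ be bounded Borel functions on an open set $Q\subset\R\times\C^n$, and let $\mu$ be a positive Radon measure on $Q$ with $\mu\geq\partial_tw+f$ as distributions. If $K=\{w\geq0\}$ is compact and $\lambda(\{w=0\})=0$, then
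$$
\mu(K)\geq\int_Kf\,d\lambda .
$$
\end{lemma}

\begin{proof}
Let $K^r$ be the closed $r$-neighborhood of $K$. For small $\e$, set $w_\e=w*\rho_\e$ and $A_\e=\{w_\e>0\}\subset K^\e$. The function $\max(w_\e,0)$ is Lipschitz with compact support, so
$$
\int_{A_\e}\partial_tw_\e\,d\lambda=\int\partial_t\max(w_\e,0)\,d\lambda=0 .
$$
Integrating the pointwise inequality $\mu*\rho_\e\geq\partial_tw_\e+f*\rho_\e$ over $A_\e$ thus gives
$$
\mu(K^{2\e})\geq\int_{A_\e}\mu*\rho_\e\,d\lambda\geq\int_{A_\e}f*\rho_\e\,d\lambda .
$$
As $\e\to0$, the left side tends to $\mu(K)$. Almost everywhere we have $f*\rho_\e\to f$ and $w_\e\to w\neq0$, hence $\mathbf 1_{A_\e}\to\mathbf 1_K$. By dominated convergence, the right side tends to $\int_Kf\,d\lambda$.
\end{proof}

\subsection{Comparison of the two notions}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: (ii) implies (i).}
Let $q$ be an upper test function at $\zeta_0=(t_0,z_0)$, and set
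$$
a=e^{\partial_tq(\zeta_0)+F(\zeta_0,u(\zeta_0))}.
$$
Suppose that $\det Hq(\zeta_0)<a\,g(z_0)$. Since $Hq(\zeta_0)\geq0$, this forces $g(z_0)>0$. Adding $\eta|\zeta-\zeta_0|^2$ to $q$, with $\eta>0$ small, changes neither $a$ nor the strict inequality. We may therefore assume that
$$
Hq>0,\qquad g>0,\qquad q-u\geq\eta|\zeta-\zeta_0|^2
$$
on the closure of a small cylinder $Q=J\times B$ centered at $\zeta_0$. Put
$$
f=g\,\ell_a\big(\partial_tq+F(\zeta,u)\big),\qquad K=\{\zeta\in\overline Q\;;\;u\geq q-\delta\},
$$
where $\delta>0$ is to be chosen.

The set $K$ is compact because $u$ is upper semicontinuous, and on it $\eta|\zeta-\zeta_0|^2\leq q-u\leq\delta$. Hence $(\zeta,u(\zeta))$ tends to $(\zeta_0,u(\zeta_0))$ uniformly on $K$ as $\delta\to0$. Since $f(\zeta_0)=a\,g(z_0)>\det Hq(\zeta_0)$, for all small $\delta$ we have
$$
K\subset Q\qquad\text{and}\qquad f>\det Hq\ \text{ on }K .
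$$
The level sets $\{u=q-\delta\}$ are pairwise disjoint, so we can fix such a $\delta$ for which the level set is null for $\lambda+\mu_u$. Also $\lambda(K)>0$, because $u^\sharp(\zeta_0)=u(\zeta_0)=q(\zeta_0)$.

Apply the Bedford-Taylor comparison principle to $u_t$ and $q_t-\delta$ on $B$, and integrate over $t\in J$. This gives
$$
\mu_u(K)\leq\int_K\det Hq\,d\lambda<\int_Kf\,d\lambda .
$$
On the other hand, let $w=a\,g\,(u-q+\delta)$ on $Q$, so that $K=\{w\geq0\}$. As $g$ does not depend on $t$, inequality \eqref{eq:pp} reads $\mu_u\geq\partial_tw+f$. Lemma \ref{lem:kato} yields $\mu_u(K)\geq\int_Kf\,d\lambda$, a contradiction.

\medskip

\emph{Step 2: (i) implies \eqref{eq:pp}.}
Fix $a>0$ and $0\leq\chi\in C_c^\infty(\Omega_T)$. Take a cylinder $Q\Subset\Omega_T$ containing the support of $\chi$, and let $v=u^\e$ be as in Section \ref{sec:lhs}. By Alexandrov's theorem, $v$ has a second order Taylor polynomial $P$ at almost every $\zeta\in Q$. The derivatives of $v$ at $\zeta$ will mean those of $P$.

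At such a point, let $\hat\zeta=(\hat t,\hat z)$ be a maximizer. For $\eta>0$ and small $\xi$,
$$
u(\hat\zeta+\xi)-\frac{|\hat\zeta-\zeta|^2}{2\e}\leq v(\zeta+\xi)\leq P(\zeta+\xi)+\eta|\xi|^2,
$$
with equalities at $\xi=0$. This provides an upper test function for $u$ at $\hat\zeta$. Applying \eqref{eq:visc} and letting $\eta\to0$, we get
\begin{equation}\label{eq:ae}
\det Hv(\zeta)\geq g(\hat z)\,e^{\partial_tv(\zeta)+F_\e(\zeta)}\geq g_\e(z)\big(a\,\partial_tv(\zeta)+\ell_a(F_\e(\zeta))\big),
\end{equation}
where $F_\e(\zeta)=F(\hat\zeta,u(\hat\zeta))$ and $g_\e(z)=\min_{|z'-z|\leq r_\e}g(z')\geq0$. The function $F_\e$ is measurable, since $\hat\zeta=\zeta+\e\nabla v(\zeta)$ at every point where $v$ is differentiable.

At the same points $\zeta$ we have $H(v*\rho_\delta)(\zeta)\to Hv(\zeta)$ as $\delta\to0$. Indeed, $v-P=o(\delta^2)$ on the ball of radius $\delta$ about $\zeta$, while $\|D^2\rho_\delta\|_{L^1}=O(\delta^{-2})$. The functions $v*\rho_\delta$ have psh slices and converge to $v$ locally uniformly, so Fatou's lemma gives
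$$
\int\chi\,d\mu_v=\lim_{\delta\to0}\int\chi\det H(v*\rho_\delta)\,d\lambda\geq\int\chi\det Hv\,d\lambda .
$$
Now insert \eqref{eq:ae} and integrate by parts in $t$. This is legitimate because $v$ is Lipschitz and $g_\e$ does not depend on $t$. We obtain
$$
\int\chi\,d\mu_{u^\e}\geq\int g_\e\big(\chi\,\ell_a(F_\e)-a\,u^\e\,\partial_t\chi\big)\,d\lambda .
$$
Let $\e\downarrow0$ along a sequence. Then $g_\e\to g$ uniformly on $Q$. By \eqref{eq:supconv}, $u^\e\downarrow u$, and $F_\e\to F(\zeta,u)$ boundedly almost everywhere. The limiting inequality is \eqref{eq:pp} tested against $\chi$.

\medskip

\emph{Step 3: (i) implies that $u=u^\sharp$ where $g>0$.}
Suppose that $g(z_0)>0$ and $u^\sharp(\zeta_0)<u(\zeta_0)-2\eta$ for some $\eta>0$. On the closure of a small cylinder $Q=J\times B(z_0,r)$ centered at $\zeta_0$, we have $g\geq c>0$ and $u^\sharp<u(\zeta_0)-2\eta$. Fix $C$ with $Cr^2>\max_{\overline Q}u-u(\zeta_0)+\eta$. Choose $s_1<t_0<s_2$ in $J\setminus N$, with $N$ as in Lemma \ref{lem:sharp}, and set
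$$
q=C|z-z_0|^2+\eta\,\frac{t-t_0}{s_2-s_1}.
$$
On the boundary of $[s_1,s_2]\times\overline B(z_0,r)$ we have $u-q<u(\zeta_0)=(u-q)(\zeta_0)$. This holds on the lateral part by the choice of $C$, and on the two ends because $u=u^\sharp$ there. So $u-q$ attains its maximum at an interior point, where \eqref{eq:visc} gives
$$
C^n\geq c\,\exp\Big(\frac{\eta}{s_2-s_1}+\inf_QF(\zeta,u)\Big).
$$
This is impossible when $s_2-s_1$ is small.

\medskip

Finally, $u$ and $u^\sharp$ have the same slices for almost every $t$. Hence $(u^\sharp)^\sharp=u^\sharp$, and $u$ satisfies \eqref{eq:pp} if and only if $u^\sharp$ does. The last assertion of the theorem is thus the equivalence of (i) and (ii) for $u^\sharp$.
\end{proof}

\section{Viscosity vs pluripotential solutions}\label{sec:sol}

In this section we work in the setting of \cite{DLT20}:
\begin{itemize}
\item $\Omega$ is smooth, bounded and strictly pseudoconvex, and $T<\infty$;
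\item $F$ is continuous on $[0,T]\times\overline\Omega\times\R$ and nondecreasing in its last variable;
\item $g$ is bounded, and positive almost everywhere;
\item $h$ is continuous on the closure of $\partial_0\Omega_T=(\{0\}\times\Omega)\cup([0,T[\,\times\partial\Omega)$, and $h(0,\cdot)$ is psh.
\end{itemize}
We say that $u$ has boundary values at most $h$ if $\limsup_{\zeta'\to\zeta}u(\zeta')\leq h(\zeta)$ for all $\zeta\in\partial_0\Omega_T$.

Under these assumptions, \eqref{eq:flow} has a unique viscosity solution $U$ with boundary values $h$, and $U$ is bounded and continuous \cite[Theorem 1.2 and Corollary 1.4]{DLT20}. Like any viscosity subsolution, it has psh slices \cite{EGZ15}. It dominates every bounded viscosity subsolution with boundary values at most $h$, by the viscosity comparison principle of \cite{EGZ15} (see \cite[Theorem 2.9]{DLT20}).

\begin{proof}[Proof of Theorem B]
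Let $\mathcal S$ be the family of bounded pluripotential subsolutions $u=u^\sharp$ with boundary values at most $h$. By Theorem A, each $u\in\mathcal S$ is a viscosity subsolution, so $u\leq U$. Conversely, $U=U^\sharp$ by continuity, and $U$ is a pluripotential subsolution by Theorem A. Thus $U$ is the largest element of $\mathcal S$.
\end{proof}

\section{Compact K\"ahler manifolds}\label{sec:compact}

Let $X$ be a compact K\"ahler manifold with a smooth volume form $dV_X$, and let $(\omega_t)$ be a smooth family of closed real $(1,1)$-forms. Consider the flow
$$
(\omega_t+dd^cu_t)^n=e^{\partial_tu+F(t,x,u)}g\,dV_X,
$$
with $F$ and $g\geq0$ continuous. On a coordinate ball, write $\omega_t=dd^c\psi_t$ with $\psi$ smooth in $(t,z)$. In either sense, $u$ is a subsolution there if and only if $u+\psi$ is a subsolution to \eqref{eq:flow} with data
$$
\tilde F(t,z,r)=F(t,z,r-\psi)-\partial_t\psi,\qquad\tilde g=g\,dV_X/dV.
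$$
Since $(u+\psi)^\sharp=u^\sharp+\psi$, Theorem A holds as stated for locally bounded upper semicontinuous functions on $]0,T[\,\times X$ whose slices $u_t$ are $\omega_t$-psh.

\begin{thebibliography}{EGZ16}

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[CIL92]{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[DLT20]{DLT20} H.-S. Do, G. Le and T. D. T\^o, \emph{Viscosity solutions to parabolic complex Monge-Amp\`ere equations}, Calc. Var. Partial Differential Equations \textbf{59} (2020). Numbering as in arXiv:1905.11818.

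\bibitem[EGZ11]{EGZ11} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Viscosity solutions to degenerate complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

\bibitem[EGZ15]{EGZ15} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Weak solutions to degenerate complex Monge-Amp\`ere flows I}, Math. Ann. \textbf{362} (2015), 931--963.

\bibitem[EGZ16]{EGZ16} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Weak solutions to degenerate complex Monge-Amp\`ere flows II}, Adv. Math. \textbf{293} (2016), 37--80.

\bibitem[GLZ1]{GLZ1} V. Guedj, C. H. Lu and A. Zeriahi, \emph{The pluripotential Cauchy-Dirichlet problem for complex Monge-Amp\`ere flows}, arXiv:1810.02122. Numbering as quoted in \cite{GLZ3}.

\bibitem[GLZ2]{GLZ2} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential K\"ahler-Ricci flows}, Geom. Topol. \textbf{24} (2020), 1225--1296.

\bibitem[GLZ3]{GLZ3} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential solutions versus viscosity solutions to complex Monge-Amp\`ere flows}, Pure Appl. Math. Q. \textbf{17} (2021), 971--990. Statements and numbering as in arXiv:1909.07069.

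\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics \textbf{26}, 2017.

\bibitem[HL13]{HL13} F. R. Harvey and H. B. Lawson, Jr., \emph{The equivalence of viscosity and distributional subsolutions for convex subequations---a strong Bellman principle}, Bull. Braz. Math. Soc. \textbf{44} (2013), 621--652.

\bibitem[JJ12]{JJ12} V. Julin and P. Juutinen, \emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations \textbf{37} (2012), 934--946.

\bibitem[Ka25]{Ka25} B. Kang, \emph{A general comparison principle for the pluripotential complex Monge-Amp\`ere flow}, arXiv:2511.06412.

\bibitem[Kat72]{Kat72} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[Su26]{Su26} H. Sun, \emph{The Cauchy-Dirichlet problem for complex Hessian flows: from a priori estimates to pluripotential theory}, arXiv:2606.19713.

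\end{thebibliography}

\end{document}
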